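\documentclass{amsart}

\usepackage{amssymb,enumerate,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
 \newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
 \newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sym}{symm}
\def\single{{\mathrm{single}}}
\def\double{{\mathrm{double}}}
\def\Lieg{{\mathfrak g}}
\def\Lien{{\mathfrak n}}
\def\Liea{{\mathfrak a}}
\def\Liek{{\mathfrak k}}
\def\Liep{{\mathfrak p}}
\def\Lieq{{\mathfrak q}}
\def\Liem{{\mathfrak m}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}

\title[Harish-Chandra's theorem for single-petaled $K$-types]
{An elementary proof of Oda's generalization of Harish-Chandra's basic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

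\begin{document}

\begin{abstract}
Oda extended Harish-Chandra's exact sequence for a Riemannian symmetric
space $G/K$ to the single-petaled $K$-types, and showed that it extends to
no others. We prove both statements from the basic structure theory of
$\Lieg$ alone. The main step extends an equivariant polynomial map from a
Cartan subspace by repeated differentiation.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $\Lieg=\Liek\oplus\Liep$ be a real semisimple Lie algebra with Cartan
involution $\theta$ and Killing form $B$. Let $G$ be any group of inner
automorphisms of $\Lieg_\CC$ that preserves $\Lieg$ and contains the adjoint
group of $\Lieg$, and put $K=G^\theta$. To a maximal Abelian subspace
$\Liea\subset\Liep$ we attach the groups $M=Z_K(\Liea)$ and
$W=N_K(\Liea)/M$, the restricted root system $\Sigma$, and its set
$\Sigma_1$ of indivisible roots. Fix a positive system $\Sigma^+$ with basis
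$\Pi$, and put $\Lien=\sum_{\beta\in\Sigma^+}\Lieg_\beta$ and
$\rho=\frac12\sum_{\beta\in\Sigma^+}(\dim\Lieg_\beta)\beta$. For a root
$\beta$ we write $H_\beta\in\Liea$ for its $B$-dual,
$\beta^\vee=2H_\beta/|\beta|^2$ for its coroot, $s_\beta$ for its
reflection, and
\[
 \Liek_\beta=\{X+\theta X;\,X\in\Lieg_\beta\},\qquad
 \Liep_\beta=\{X-\theta X;\,X\in\Lieg_\beta\}.
\]
Lengths in $\Lieg$ are given by $|X|^2=-B(X,\theta X)$.

The Harish-Chandra homomorphism $\gamma:U(\Lieg_\CC)\to S(\Liea_\CC)$ is the
linear map that kills $\Lien_\CC U(\Lieg_\CC)+U(\Lieg_\CC)\Liek_\CC$ and
sends $f(\lambda)\in U(\Liea_\CC)=S(\Liea_\CC)$ to $f(\lambda+\rho)$.
Harish-Chandra \cite{HC} proved that it maps $U(\Lieg_\CC)^K$ onto
$S(\Liea_\CC)^W$ with kernel $(U(\Lieg_\CC)\Liek_\CC)^K$. Oda \cite{Od}
determined the $K$-types that can replace the trivial one in this statement.

\begin{defn}\label{defn:single}
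For a finite-dimensional unitary representation $(\sigma,V)$ of $K$,
consider the skew-Hermitian operators
\begin{equation}\label{eq:single}
 \sigma(Z)\bigl(\sigma(Z)^2+|\alpha|^2|Z|^2\bigr),
 \qquad \alpha\in\Sigma_1,\ Z\in\Liek_\alpha .
\end{equation}
Their common kernel and the sum of their images are $M$-stable orthogonal
complements of each other. Taking $M$-fixed vectors in these two spaces, we
get an orthogonal decomposition $V^M=V^M_\single\oplus V^M_\double$ into
$W$-submodules. A $K$-type is \emph{quasi-spherical} if $V^M\ne0$, and
\emph{single-petaled} if moreover $V^M=V^M_\single$.
\end{defn}

The degenerate affine Hecke algebra $\mathbf H$ of \cite{Lu} is
$S(\Liea_\CC)\otimes\CC[W]$ as a vector space. Both factors are subalgebras,
and for $\alpha\in\Pi$ and $\xi\in\Liea_\CC$
\begin{equation}\label{eq:Hrel}
 s_\alpha\cdot\xi=s_\alpha(\xi)\cdot s_\alpha-\mathbf k(\alpha)\,\alpha(\xi),
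 \qquad \mathbf k(\alpha)=\dim\Lieg_\alpha+2\dim\Lieg_{2\alpha}
 =\rho(\alpha^\vee).
\end{equation}
The module $S_{\mathbf H}(\Liea_\CC)=\mathbf H\otimes_{\CC[W]}\CC$ induced
from the trivial representation is the space $S(\Liea_\CC)$ with a deformed
action of $W$. Define
\[
 \Gamma^\sigma:\Hom_K(V,U(\Lieg_\CC))\to
 \Hom_\CC(V^M,S_{\mathbf H}(\Liea_\CC)),
 \qquad \Gamma^\sigma(\Psi)=\gamma\circ\Psi|_{V^M}.
\]
Our purpose is to give a short proof of the main theorem of \cite{Od}.

\begin{thm}[{\cite[Theorem 1.4]{Od}}]\label{thm:main}
Let $(\sigma,V)$ be a quasi-spherical $K$-type.
\begin{enumerate}[{\normalfont(i)}]
\item $\ker\Gamma^\sigma=\Hom_K(V,U(\Lieg_\CC)\Liek_\CC)$.
\item If $(\sigma,V)$ is single-petaled, there is an exact sequence
\[
 0\to\Hom_K(V,U(\Lieg_\CC)\Liek_\CC)\to\Hom_K(V,U(\Lieg_\CC))
 \xrightarrow{\Gamma^\sigma}\Hom_W(V^M,S_{\mathbf H}(\Liea_\CC))\to0 .
\]
\item If\/ $\Gamma^\sigma$ takes its values in
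$\Hom_W(V^M,S_{\mathbf H}(\Liea_\CC))$, then $(\sigma,V)$ is single-petaled.
\end{enumerate}
\end{thm}

The same argument gives Oda's refinement for the remaining $K$-types.

\begin{thm}[{\cite[Theorem 4.11]{Od}}]\label{thm:quasi}
For every quasi-spherical $(\sigma,V)$, the image of\/ $\Gamma^\sigma$
contains $\Hom_W(V^M/V^M_\double,S_{\mathbf H}(\Liea_\CC))$.
\end{thm}

Both surjectivity statements come from a reduction to real rank one that
holds for every $V$. For $\alpha\in\Sigma_1$ put
\[
 K(\alpha)=M\cdot Z_K(\ker\alpha)_0,\qquad
 \Liep(\alpha)=\Liea+\Liep_\alpha+\Liep_{2\alpha}.
\]
The subscript $0$ denotes the identity component, and objects indexed by
$2\alpha$ are zero when $2\alpha\notin\Sigma$. The compact group $K(\alpha)$
has Lie algebra $\Liek(\alpha)=\Liem+\Liek_\alpha+\Liek_{2\alpha}$. Let
$\gamma_0:S(\Liep_\CC)\to S(\Liea_\CC)$ be induced by the orthogonal
projection.

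\begin{thm}\label{thm:reduction}
Let $(\sigma,V)$ be a finite-dimensional representation of $K$ and
$\varphi:V^M\to S(\Liea_\CC)$ a linear map.
\begin{enumerate}[{\normalfont(i)}]
\item $\varphi$ has the form $\gamma_0\circ\Phi|_{V^M}$ with
$\Phi\in\Hom_K(V,S(\Liep_\CC))$ if and only if, for each $\alpha\in\Pi$, it
has this form with $\Phi\in\Hom_{K(\alpha)}(V,S(\Liep(\alpha)_\CC))$.
\item $\varphi$ has the form $\gamma\circ\Psi|_{V^M}$ with
$\Psi\in\Hom_K(V,U(\Lieg_\CC))$ if and only if, for each $\alpha\in\Pi$, it
has this form with $\Psi\in\Hom_{K(\alpha)}(V,U(\Lieg_\CC))$.
\end{enumerate}
\end{thm}

The proof of Theorem~\ref{thm:main} in \cite{Od} rests on the theory of
harmonics of \cite{KR}, on Kostant's description of the quasi-spherical
$K$-types in real rank one with his product formula for them \cite{Ko}, and
on Johnson's determination of $(\Liep_\CC)^M$ \cite{Joh}. It also needs a
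generalization of Broer's restriction theorem \cite{Br}, obtained by Dadok's
method \cite{Da} with Dunkl operators and elliptic regularity. For
Theorem~\ref{thm:quasi} the non-vanishing of Kostant's determinants is used
as well.

We need none of these results, and we do not assume the classical theorems
of Chevalley and Harish-Chandra. Three short arguments take their place. In
\S\ref{sec:single} a cubic identity in $U(\Liek)$ shows that the
$K(\alpha)$-orbit of a vector killed by \eqref{eq:single} is an affine image
of a sphere. In \S\ref{sec:Ch} we prove Theorem~\ref{thm:reduction}~(i) by
showing that all high derivatives of the obvious extension of $\varphi$
vanish. In \S\ref{sec:HC} we deduce the exact sequence, and then read off
the converse from the second-highest term of $\gamma$.

The closest work after \cite{Od} is that of Khoroshkin, Nazarov and Vinberg
\cite{KNV}, which essentially contains Theorem~\ref{thm:reduction} for
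complex $\Lieg$. We follow their plan of describing both images by rank one
conditions and comparing leading terms. Their extension step is different:
it examines poles along the discriminant divisor, using the structure of the
fibers of the adjoint quotient. Crossing a wall by a submersion from a
centralizer is a classical device, which Torossian \cite{To} combines with
Hartogs' principle. Transversal derivatives are controlled along the root
hyperplanes in \cite{AHZ}, which treats superpairs and assumes the classical
Chevalley theorem. The agreement between the real group and $\mathbf H$ on
such $K$-types also appears, for intertwining operators, in Barbasch's work
on petite $K$-types \cite{Ba}. From \cite{Od} we borrow the projection onto
a rank one subalgebra and the elementary formulas \eqref{eq:first},
\eqref{eq:J} and \eqref{eq:second}, all of which are derived below.

\section{Single-petaled $K$-types}\label{sec:single}

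All the theorems are trivial if $\Liea=0$, so we assume $\Liea\ne0$. We
write $kX$ for $\Ad(k)X$ and use the following standard facts
\cite[Chapters VI and VII]{Kn}. The group $W$ is the Weyl group of $\Sigma$.
If $\Liea^+$ is the open positive chamber, then
\begin{equation}\label{eq:conj}
 \Liep=K_0\,\overline{\Liea^+},\qquad \Liep(\alpha)=K(\alpha)\,\Liea .
\end{equation}
In particular the $K$-stable set $\Liep'=K_0\,\Liea^+$ of regular elements
is connected and dense in $\Liep$. An element $H\in\Liea$ is regular exactly
when no root vanishes at it. Its stabilizer is then $M$, and $kH\in\Liea$
implies $k\in N_K(\Liea)$.

Let $\beta\in\Sigma$, and take $X\in\Lieg_\beta$ such that $Z=X+\theta X$
and $Y=X-\theta X$ are unit vectors. Then
\begin{equation}\label{eq:brackets}
 [Z,H]=-\beta(H)Y\quad(H\in\Liea),\qquad [Z,Y]=H_\beta .
\end{equation}
Hence $\exp(\pi Z/|\beta|)$ represents $s_\beta$. The elements
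$X,\theta X,\beta^\vee$ span a copy of $\mathfrak{sl}(2,\RR)$. Since a
raising operator maps each weight space of non-negative weight onto the next
one, we have
\begin{equation}\label{eq:sl2}
 [X,\Liem+\Liea]=\Lieg_\beta,\qquad [X,\Lieg_\beta]=\Lieg_{2\beta}.
\end{equation}
For $X'\in\Lieg_\beta$ the bracket $[Z,X'+\theta X']$ equals
$[X,X']+\theta[X,X']$ modulo $\Liem$. So the second equality gives
\begin{equation}\label{eq:generate}
 [Z,\Liek_\beta]+\Liem=\Liek_{2\beta}+\Liem
 \qquad\text{for every non-zero }Z\in\Liek_\beta .
\end{equation}

\begin{rem}
By the first equality in \eqref{eq:sl2}, all $M$-orbits in the projective
space of $\Lieg_\beta$ are open, so there is only one. To decide whether
\eqref{eq:single} kills $V^M$, it is therefore enough to test one non-zero
$Z$ for each $W$-orbit in $\Sigma_1$. This is how the definition is phrased
in \cite{Od}.
\end{rem}

From now on we work with the dual representation $E=V^*$ and omit its symbol
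from the notation. The inner product gives a conjugate-linear
$K$-isomorphism $V\to E$, which commutes with the operators
\eqref{eq:single}. Hence $E^M_\single$ is the annihilator of $V^M_\double$
in $E^M=(V^M)^*$, and $V$ is single-petaled if and only if $E$ is. When a
root $\beta$ has been fixed, $u^\pm=\frac12(u\pm s_\beta u)$ denotes the
component of $u\in E^M$ in the $(\pm1)$-eigenspace $E^\pm\subset E^M$ of
$s_\beta$.

\begin{lem}\label{lem:modes}
Suppose $\beta\in\Sigma$, $u\in E^M$, and $Z\in\Liek_\beta$ is a unit
vector. Then $\|Zu\|\ge|\beta|\,\|u^-\|$, with equality if and only if
$Z(Z^2+|\beta|^2)u=0$. In that case $Zu^+=0$ and $Z^2u^-=-|\beta|^2u^-$.
\end{lem}

\begin{proof}
The element $\exp(2\pi Z/|\beta|)$ lies in $M$ and so fixes $u$. Thus $u$ is
an orthogonal sum $\sum_{n\in\ZZ}u_n$ with $Zu_n=\sqrt{-1}\,n|\beta|u_n$,
and $s_\beta u=\sum(-1)^nu_n$. Now compare
\[
 \|Zu\|^2=|\beta|^2\sum_n n^2\|u_n\|^2
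 \qquad\text{with}\qquad \|u^-\|^2=\sum_{n\text{ odd}}\|u_n\|^2 .
\]
The inequality follows. Both conditions in the lemma say that $u_n=0$ for
$|n|\ge2$, and then $u^+=u_0$ and $u^-=u_1+u_{-1}$.
\end{proof}

\begin{prop}\label{prop:affine}
Suppose $\alpha\in\Sigma_1$ and $u\in E^M_\single$. Then $u^+$ is fixed by
$K(\alpha)$, and there is a $K(\alpha)$-equivariant $\RR$-linear map
$\ell:\Liep(\alpha)\to E$ with $\ell(H)=B(\alpha^\vee,H)\,u^-$ for
$H\in\Liea$.
\end{prop}

\begin{proof}
By \eqref{eq:generate}, $K(\alpha)$ is generated by $M$ and
$\exp\Liek_\alpha$. So the first assertion follows from
Lemma~\ref{lem:modes}.

We construct the graph of $\ell$. In the $K(\alpha)$-module
$\Liep(\alpha)\oplus E$, take the $M$-fixed vector $w=(H_\alpha,2u^-)$ and
the $M$-stable real subspace
\[
 L=\RR w+\Liek(\alpha)w=\RR w+\Liek_\alpha w+\Liek_{2\alpha}w .
\]
We claim that $ZL\subset L$ for every non-zero $Z\in\Liek_\alpha$. By
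\eqref{eq:brackets} and Lemma~\ref{lem:modes}, $Z^2w=-|\alpha|^2|Z|^2w$.
Polarization gives $(ZZ'+Z'Z)w\in\RR w$ for $Z'\in\Liek_\alpha$. As
$[Z,Z']w\in L$, we get $Z\Liek_\alpha w\subset L$. Next we use the identity
\[
 3Z[Z,Z']=2[Z,[Z,Z']]+Z(ZZ'+Z'Z)-2Z'Z^2 ,
\]
which holds in any associative algebra. Each term on the right sends $w$
into $L$. By \eqref{eq:generate} we have $[Z,\Liek_\alpha]w=\Liek_{2\alpha}w$,
so $Z\Liek_{2\alpha}w\subset L$. This proves the claim, and therefore $L$ is
$K(\alpha)$-stable.

By \eqref{eq:brackets} the first projection maps $L$ onto
$\Lieq=\RR H_\alpha+\Liep_\alpha+\Liep_{2\alpha}$, and clearly
$\dim L\le\dim\Lieq$. Hence $L$ is the graph of an equivariant linear map
$\Lieq\to E$ sending $H_\alpha$ to $2u^-$. Extend it by zero on $\ker\alpha$.
\end{proof}

\section{The Chevalley restriction map}\label{sec:Ch}

In this section we prove Theorem~\ref{thm:reduction}~(i). By means of $B$ we
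identify $\Liea^*$ with $\Liea$, and we regard
$\Hom_\CC(V,S(\Liep_\CC))=S(\Liep_\CC)\otimes E$ as the space of polynomial
maps $\Liep\to E$. The same convention applies to $\Liep(\alpha)$ and
$\Liea$. Then $\gamma_0$ is restriction to $\Liea$, and an $M$-equivariant
map sends $\Liea$ into $E^M$.

\begin{lem}\label{lem:poly}
Let $\Omega\subset\Liep$ be a connected $K$-stable open set that meets the
hyperplane $\ker\beta\subset\Liea$ for every $\beta\in\Sigma$. Let
$F:\Omega\to E$ be smooth and $K$-equivariant. If $F$ agrees on
$\Liea\cap\Omega$ with a polynomial map $f:\Liea\to E$, then $F$ is the
restriction of a polynomial map on $\Liep$.
\end{lem}

\begin{proof}
The differential $dF:\Omega\to\Hom_\RR(\Liep,E)$ is again smooth and
equivariant. For $H\in\Liea\cap\Omega$, $\xi\in\Liea$, and $Y,Z$ as in
\eqref{eq:brackets}, we have
\begin{equation}\label{eq:first}
 dF_H(\xi)=\partial(\xi)f(H),\qquad \beta(H)\,dF_H(Y)=-Zf(H).
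\end{equation}
Here $\partial(\xi)$ is the directional derivative, and the second formula
comes from differentiating $F(\exp(tZ)H)=\exp(tZ)f(H)$. It shows that the
polynomial $Zf$ vanishes on a non-empty open subset of $\ker\beta$, so that
$\beta$ divides $Zf$. Since $\Liea$ and the $\Liep_\beta$ span $\Liep$, it
follows that $dF$ agrees on $\Liea\cap\Omega$ with a polynomial map, which
is zero or has smaller degree than $f$.

Repeat the argument with $dF$ in place of $F$, and so on. For large $N$, the
equivariant map $d^NF$ vanishes on $\Liea\cap\Omega$, hence on
$K(\Liea\cap\Omega)=\Omega$. As $\Omega$ is connected, $F$ is a polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{thm:reduction}~(i)}]
The condition is necessary, by restriction to $\Liep(\alpha)$. Conversely,
suppose that for each $\alpha\in\Pi$ the polynomial map
$\varphi:\Liea\to E^M$ extends to a $K(\alpha)$-equivariant polynomial map
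$\Phi_\alpha$ on $\Liep(\alpha)$. Since $K(\alpha)$ contains a
representative of $s_\alpha$, the map $\varphi$ is $W$-equivariant.
Conjugating by $N_K(\Liea)$, we obtain such a $\Phi_\alpha$ for every
$\alpha\in\Sigma_1$. Moreover
\[
 \Phi(kH)=k\varphi(H)\qquad(k\in K,\ H\in\Liea\cap\Liep')
\]
is a well-defined equivariant map on $\Liep'$. By \eqref{eq:conj} it agrees
with $\Phi_\alpha$ on $\Liep(\alpha)\cap\Liep'$.

Let $\Omega$ be the set of points of $\Liep$ near which $\Phi$ is the
restriction of a smooth map. It is open and $K$-stable. Since $\Liep'$ is
dense, the local extensions glue to a smooth equivariant map on $\Omega$.

Suppose $H\in\Liea$ lies on at most one root hyperplane. Choose
$\alpha\in\Sigma_1$ so that $\beta(H)\ne0$ for all roots
$\beta\notin\ZZ\alpha$. Then $[\Liek,H]+\Liep(\alpha)=\Liep$ by
\eqref{eq:brackets}, so the action map $K\times\Liep(\alpha)\to\Liep$ is a
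submersion at $(1,H)$. For $X$ near $H$ we can thus write $X=k(X)y(X)$, with
$k(X)\in K$ and $y(X)\in\Liep(\alpha)$ depending smoothly on $X$. The smooth
map $X\mapsto k(X)\Phi_\alpha(y(X))$ agrees with $\Phi$ at regular points.
Hence $H\in\Omega$.

Consequently $\Omega$ meets every root hyperplane. It also contains the
dense connected set $\Liep'$, so it is connected. By Lemma~\ref{lem:poly},
$\Phi$ extends to a polynomial map on $\Liep$. By continuity this map is
equivariant and restricts to $\varphi$.
\end{proof}

\section{The image of the Harish-Chandra homomorphism}\label{sec:HC}

We identify $\Hom_\CC(V,U(\Lieg_\CC))$ with $U(\Lieg_\CC)\otimes E$ and let
$\gamma$ act on the first factor. As $\gamma$ is $M$-invariant, it sends
$M$-fixed elements into $S(\Liea_\CC)\otimes E^M=\Hom_\CC(V^M,S(\Liea_\CC))$.
On $K$-fixed elements it is $\Gamma^\sigma$. Put
\[
 \mathscr I=\gamma\bigl((U(\Lieg_\CC)\otimes E)^K\bigr),\qquad
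 \mathscr I_\alpha=\gamma\bigl((U(\Lieg_\CC)\otimes E)^{K(\alpha)}\bigr)
 \quad(\alpha\in\Pi).
\]
For a scalar or $E$-valued polynomial $\Phi$ on $\Liep$, write
$\widehat\Phi=\gamma(\sym\Phi)$, where $\sym$ is symmetrization. Since
$\Liep_\beta\subset\Lien+\Liek$, the Poincar\'e--Birkhoff--Witt theorem gives
\begin{equation}\label{eq:top}
 \widehat\Phi=\Phi|_\Liea+(\text{terms of degree}<d)
 \qquad\text{if $\Phi$ is homogeneous of degree $d$}.
\end{equation}
By the \emph{leading term} of a non-zero polynomial map we mean its non-zero
homogeneous component of highest degree.

\begin{proof}[Proof of Theorems~{\normalfont\ref{thm:main}~(i)} and
{\normalfont\ref{thm:reduction}~(ii)}]
We have the $K$-stable decomposition
$U(\Lieg_\CC)=\sym(S(\Liep_\CC))\oplus U(\Lieg_\CC)\Liek_\CC$. If
$\Phi:\Liep\to E$ is a non-zero equivariant polynomial map, then so is its
leading term, and by \eqref{eq:conj} this term has a non-zero restriction to
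$\Liea$. By \eqref{eq:top} that restriction is the leading term of
$\widehat\Phi$. In particular $\widehat\Phi\ne0$, which proves
Theorem~\ref{thm:main}~(i).

For $\alpha\in\Pi$, the subalgebra
$\Lien^\alpha=\sum_{\beta\in\Sigma^+\setminus\ZZ\alpha}\Lieg_\beta$ is
normalized by $K(\alpha)$, and
$\Lieg=\Lien^\alpha\oplus\Liep(\alpha)\oplus\Liek$. This gives a
$K(\alpha)$-stable decomposition
\[
 U(\Lieg_\CC)=\sym\bigl(S(\Liep(\alpha)_\CC)\bigr)\oplus
 \bigl(\Lien^\alpha_\CC U(\Lieg_\CC)+U(\Lieg_\CC)\Liek_\CC\bigr),
\]
whose second summand is killed by $\gamma$. So each non-zero
$\psi\in\mathscr I_\alpha$ equals $\widehat{\Phi_\alpha}$ for some
$\Phi_\alpha\in(S(\Liep(\alpha)_\CC)\otimes E)^{K(\alpha)}$. As above, the
leading term of $\psi$ is the restriction to $\Liea$ of the leading term of
$\Phi_\alpha$.

Clearly $\mathscr I\subset\bigcap_{\alpha\in\Pi}\mathscr I_\alpha$. Let
$\psi\ne0$ lie in this intersection. By the last paragraph and
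Theorem~\ref{thm:reduction}~(i), its leading term is $\Phi|_\Liea$ for a
$K$-equivariant polynomial map $\Phi$, which we may take homogeneous. Then
$\psi-\widehat\Phi$ lies in the intersection and has smaller degree. By
induction $\psi\in\mathscr I$. Thus
$\mathscr I=\bigcap_{\alpha\in\Pi}\mathscr I_\alpha$, which is
Theorem~\ref{thm:reduction}~(ii).
\end{proof}

We now bring in the Hecke algebra. Fix $\alpha\in\Pi$, and let
$\mathscr A_\alpha\subset S(\Liea_\CC)$ be the algebra of invariants for the
ordinary action of $s_\alpha$. It is generated by $\ker\alpha$ and
$(\alpha^\vee)^2$, and
$S(\Liea_\CC)=\mathscr A_\alpha\oplus
(\alpha^\vee+\mathbf k(\alpha))\mathscr A_\alpha$. By \eqref{eq:Hrel}, the
element $s_\alpha\in\mathbf H$ commutes with these generators. In
$S_{\mathbf H}(\Liea_\CC)$ it fixes $1$ and changes the sign of
$\alpha^\vee+\mathbf k(\alpha)$. Hence the space $\mathscr J_\alpha$ of
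$s_\alpha$-fixed elements in $S_{\mathbf H}(\Liea_\CC)\otimes E^M$ is
\begin{equation}\label{eq:J}
 \mathscr J_\alpha=\bigl\{f+(\alpha^\vee+\mathbf k(\alpha))g;\
 f\in\mathscr A_\alpha\otimes E^+,\ g\in\mathscr A_\alpha\otimes E^-\bigr\},
\end{equation}
and $\Hom_W(V^M,S_{\mathbf H}(\Liea_\CC))
=\bigcap_{\alpha\in\Pi}\mathscr J_\alpha$.

\begin{lem}\label{lem:rankone}
Every element of $\mathscr J_\alpha$ with values in $E^M_\single$ belongs to
$\mathscr I_\alpha$. If $E^M=E^M_\single$, then
$\mathscr I_\alpha=\mathscr J_\alpha$.
\end{lem}

\begin{proof}
Let $C$ be the Casimir element. For $D\in U(\Lieg_\CC)$ and $\xi\in\Liea$ we
have the usual formulas
\[
 \gamma(\xi D)=(\xi+\rho(\xi))\gamma(D),\qquad
 \gamma(DC)=(|\lambda|^2-|\rho|^2)\gamma(D).
\]
The group $K(\alpha)$ fixes $C$ and each element of $\ker\alpha$, while
$\ker\alpha$ and $|\lambda|^2$ generate $\mathscr A_\alpha$. So
$\mathscr I_\alpha$ is an $\mathscr A_\alpha$-module. For
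$u\in E^M_\single$, Proposition~\ref{prop:affine} shows that
$\mathscr I_\alpha$ contains the constant $u^+$ and the element
\[
 \widehat\ell=(\alpha^\vee+\rho(\alpha^\vee))u^-
 =(\alpha^\vee+\mathbf k(\alpha))u^-.
\]
Since $E^M_\single$ is $s_\alpha$-stable, the first assertion follows from
\eqref{eq:J}.

If $E^M=E^M_\single$, we have just shown
$\mathscr J_\alpha\subset\mathscr I_\alpha$. Let
$0\ne\psi\in\mathscr I_\alpha$. Its leading term is the restriction of a
$K(\alpha)$-equivariant map, so it commutes with the ordinary action of
$s_\alpha$. It therefore equals $f+\alpha^\vee g$ with homogeneous $f,g$ as
in \eqref{eq:J}. Subtracting $f+(\alpha^\vee+\mathbf k(\alpha))g$ from
$\psi$ leaves an element of $\mathscr I_\alpha$ of smaller degree. By
induction $\psi\in\mathscr J_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorems~{\normalfont\ref{thm:main}~(ii)} and
{\normalfont\ref{thm:quasi}}]
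If $V$ is single-petaled, then
$\mathscr I=\bigcap\mathscr I_\alpha=\bigcap\mathscr J_\alpha$, which gives
the exact sequence. In general, a $W$-homomorphism
$V^M\to S_{\mathbf H}(\Liea_\CC)$ that kills $V^M_\double$ is an element of
$\bigcap\mathscr J_\alpha$ with values in $E^M_\single$. By
Lemma~\ref{lem:rankone} it lies in $\bigcap\mathscr I_\alpha=\mathscr I$.
\end{proof}

For the converse we need one more term in \eqref{eq:top}. For
$\beta\in\Sigma$ put $C_\beta=-\sum Z^2$, where $Z$ runs over an orthonormal
basis of $\Liek_\beta$. This operator does not depend on the basis. Hence it
preserves $E^M$, and on this space $C_{-\beta}=C_\beta$ and
$wC_\beta w^{-1}=C_{w\beta}$ for $w\in W$.

\begin{lem}\label{lem:next}
Let $\Phi:\Liep\to E$ be a $K$-equivariant polynomial map, homogeneous of
degree $d$, and put $\varphi=\Phi|_\Liea$. At regular points of $\Liea$, the
component of degree $d-1$ of $\widehat\Phi$ is
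\[
 \varphi_1=\frac12\sum_{\beta\in\Sigma^+}\frac{C_\beta\varphi}{\beta}.
\]
\end{lem}

\begin{proof}
Combine orthonormal bases of the spaces $\Liep_\beta$ ($\beta\in\Sigma^+$)
into one list $Y_i\in\Liep_{\beta_i}$. Let $Z_i\in\Liek_{\beta_i}$
correspond to $Y_i$ as in \eqref{eq:brackets}, so that $Y_i+Z_i\in\Lien$. We
first show that for any $F\in S^d(\Liep_\CC)$ the component of degree $d-1$
of $\widehat F$ is
\begin{equation}\label{eq:next}
 \frac12\sum_i\Bigl(\bigl(\partial(H_{\beta_i})F\bigr)\big|_\Liea
 -\beta_i\cdot\bigl(\partial(Y_i)^2F\bigr)\big|_\Liea\Bigr).
\end{equation}
By linearity we may assume $F=X^d$, where $X=\xi+\sum y_iY_i$ with
$\xi\in\Liea$. Put $Z=\sum y_iZ_i$. Since $X\equiv\xi-Z$ modulo $\Lien$,
\[
 \gamma(X^d)=(\xi+\rho(\xi))\,\gamma(X^{d-1})-\gamma([Z,X^{d-1}]).
\]
Here $[Z,X^{d-1}]$ is the symmetrization of $(d-1)[Z,X]X^{d-2}$. The
$\Liea$-component of $[Z,X]$ is $\eta=\sum y_i^2H_{\beta_i}$, because
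$B(H,[Z,X])=B([H,Z],X)=\sum y_i^2\beta_i(H)$. By \eqref{eq:top} and
induction on $d$,
\[
 \gamma(X^d)=\xi^d+d\,\rho(\xi)\,\xi^{d-1}-\tbinom d2\,\eta\,\xi^{d-2}
 +(\text{terms of degree}<d-1).
\]
This agrees with \eqref{eq:next}, since $\rho=\frac12\sum\beta_i$.

Now differentiate $\Phi(\exp(tZ_i)H)=\exp(tZ_i)\varphi(H)$ twice at $t=0$.
By \eqref{eq:brackets},
\begin{equation}\label{eq:second}
 \beta_i(H)^2\,\partial(Y_i)^2\Phi(H)-\beta_i(H)\,\partial(H_{\beta_i})\Phi(H)
 =Z_i^2\varphi(H).
\end{equation}
So for $F=\Phi$ the $i$-th summand in \eqref{eq:next} is
$-Z_i^2\varphi/\beta_i$.
\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{thm:main}~(iii)}]
Fix $\alpha\in\Pi$, and let $\Phi,\varphi,\varphi_1$ be as in
Lemma~\ref{lem:next}. For an $E^M$-valued function $h$ of $H\in\Liea$ put
$(\tau h)(H)=s_\alpha h(s_\alpha H)$. We compute $\varphi_1-\tau\varphi_1$
in two ways.

By assumption $\widehat\Phi=f+(\alpha^\vee+\mathbf k(\alpha))g$ as in
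\eqref{eq:J}, so $\widehat\Phi-\tau\widehat\Phi=2\mathbf k(\alpha)g$. The
$E^-$-component of $\widehat\Phi$ is $(\alpha^\vee+\mathbf k(\alpha))g$.
Hence $\deg g\le d-1$, and the component of degree $d-1$ of $g$ is
$\varphi^-/\alpha^\vee$. As a function on $\Liea$,
$\alpha^\vee=2\alpha/|\alpha|^2$. Therefore
\[
 \varphi_1-\tau\varphi_1=\mathbf k(\alpha)|\alpha|^2\varphi^-/\alpha .
\]
On the other hand $\tau\varphi=\varphi$, so $\tau$ sends
$C_\beta\varphi/\beta$ to $C_{s_\alpha\beta}\varphi/(s_\alpha\beta)$. Since
$s_\alpha$ permutes $\Sigma^+\setminus\{\alpha,2\alpha\}$,
Lemma~\ref{lem:next} gives
\[
 \varphi_1-\tau\varphi_1
 =\bigl(C_\alpha+\tfrac12C_{2\alpha}\bigr)\varphi/\alpha .
\]
Fix a regular $H\in\Liea$. Adding homogeneous components, we obtain
\begin{equation}\label{eq:Casimir}
 \bigl(C_\alpha+\tfrac12C_{2\alpha}\bigr)u=\mathbf k(\alpha)|\alpha|^2u^-
\end{equation}
whenever $u$ is the value at $H$ of a $K$-equivariant polynomial map. These
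values are dense in $E^M$. Indeed, for $u\in E^M$ the map $kH\mapsto ku$ is
continuous and equivariant on the compact orbit $KH$. We may approximate it
uniformly by polynomial maps and average these over $K$. Thus
\eqref{eq:Casimir} holds for all $u\in E^M$.

Take the inner product of \eqref{eq:Casimir} with $u$. Since
$\mathbf k(\alpha)=\dim\Lieg_\alpha+2\dim\Lieg_{2\alpha}$, the result is
\[
 \sum_{\beta_i=\alpha}\bigl(\|Z_iu\|^2-|\alpha|^2\|u^-\|^2\bigr)
 +\frac12\sum_{\beta_i=2\alpha}\bigl(\|Z_iu\|^2-|2\alpha|^2\|u^-\|^2\bigr)=0.
\]
By Lemma~\ref{lem:modes} every summand is non-negative, hence zero, and so
$Z_i(Z_i^2+|\alpha|^2)u=0$ when $\beta_i=\alpha$. Any unit vector of
$\Liek_\alpha$ can be taken as one of the $Z_i$, and every root in
$\Sigma_1$ is $W$-conjugate to a simple root. Hence $E^M=E^M_\single$, that
is, $(\sigma,V)$ is single-petaled.
\end{proof}

\end{document}
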